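\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\it Proof.}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\Sg}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pg}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Dg}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{\!\upharpoonright\!}

\begin{document}

\title{Finitary and countable completeness\\ for orbit equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a change of Polish topology, which orbit equivalence relations of Polish group actions are hard for each Borel class under the finitary and countable reducibilities proposed by Miller and Ng. Let $2\leq\xi<\omega_1$. Either the orbit relation is potentially $\Pg\xi$, or every $\Sg\xi$ equivalence relation reduces to it continuously on countable tuples. Dually, either it is potentially $\Sg\xi$, or every $\Pg\xi$ equivalence relation reduces to it continuously on finite tuples. On a cone of oracles, this gives completeness theorems for isomorphism problems under computable and finitary reducibility. The second dichotomy fails for countable tuples, and both fail at arity four for general Borel equivalence relations. We also show that $\aleph_2$-ary Borel reducibility is ordinary Borel reducibility.
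\end{abstract}

\section{Introduction}
\label{sec:intro}

A classification problem can be difficult in two senses. Its equivalence relation may be complicated as a set of pairs, lying high in the arithmetical or Borel hierarchy. Or it may be complicated as an equivalence relation, in that many others can be mapped into it one element at a time, by a Borel reduction \cite{FS89} or a computable one \cite{CHM12}. The first measure is coarse but orderly. The second is much finer, and it often lacks complete objects. For $n\geq 2$ there is no $\Pi^0_n$-complete equivalence relation under computable reducibility \cite{IMNN14}. On the Borel side, Wang \cite{W26a,W26b} has recently shown that no Borel equivalence relation lies above all the $F_\sigma$ ones, so that no Borel class containing $\Sg2$ has a complete member.

Miller and Ng \cite{MN16} interpolated between the two measures by letting a reduction see an entire $n$-tuple before it answers. Some natural relations, such as equality of c.e.\ sets, turned out to be complete at their level for every $n$. Others did not: isomorphism of computable algebraically closed fields is $\Pi^0_3$-complete as a set, and even for $n=3$, but not for $n=4$. Their paper ends by asking what reductions on finite, countable and uncountable tuples would contribute to the Borel theory. Miller \cite{M20} carried the definitions over to Cantor space, and Ho, Jackson, Lempp, Miller and Schweber \cite{HJLMS} proved existence and non-existence theorems for complete relations in that setting.

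The problem we take up is to recognize the complete relations. When does hardness as a set imply hardness as an equivalence relation? We answer this for all orbit equivalence relations, and so for all isomorphism problems, once accidents of presentation are discounted.

\begin{defn}
\label{defn:ary}
Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$, and let $I$ be a set. An \emph{$I$-ary reduction} from $E$ to $F$ is a continuous map $f:X^I\to Y^I$ such that, whenever $f(\bar x)=\bar y$,
$$\forall i,j\in I~~[\,x_i~E~x_j\iff y_i~F~y_j\,].$$
For a pointclass $\Gamma$, we call $F$ \emph{$I$-arily $\Gamma$-hard} if every equivalence relation in $\Gamma$ on a zero-dimensional Polish space has an $I$-ary reduction to $F$. It is \emph{countably $\Gamma$-hard} if this holds for $I=\omega$, and \emph{finitarily $\Gamma$-hard} if it holds for every finite $I$.
\end{defn}

Continuous maps are the maps computable from some oracle, so these are the boldface forms of the notions in \cite{MN16,M20}. They depend on the topology of $Y$, that is, on how the objects are presented. The standard way to remove this dependence is to call $F$ \emph{potentially $\Gamma$} if it belongs to $\Gamma$ for some Polish topology on $Y$ (always understood to have the given Borel sets). For countable structures, a change of topology amounts to naming countably many definable relations.

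\begin{thm}
\label{thm:main}
Let $F$ be the orbit equivalence relation of a Borel action of a Polish group on a standard Borel space $Y$, and let $2\leq\xi<\omega_1$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $F$ is not potentially $\Pg\xi$;
\item $F$ is binarily $\Sg\xi$-hard in every Polish topology on $Y$;
\item $F$ is countably $\Sg\xi$-hard in every Polish topology on $Y$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $F$ is not potentially $\Sg\xi$;
\item $F$ is binarily $\Pg\xi$-hard in every Polish topology on $Y$;
\item $F$ is finitarily $\Pg\xi$-hard in every Polish topology on $Y$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus an orbit relation which is hard as a set in every presentation is hard as an equivalence relation in every presentation. Algebraically closed fields escape the theorem because they fall into countably many isomorphism classes, all of which can be declared open. The theorem also ties the new reducibilities to an established invariant of the Borel theory: what they detect is potential complexity, which Hjorth, Kechris and Louveau \cite{HKL98} analyzed for actions of the infinite symmetric group.

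For Borel $F$, the equivalence of (a) and (b) is essentially Wadge's lemma, and Lecomte \cite{Le13} has proved much finer results about that binary case. The content of the theorem is the passage to larger tuples. For $\xi=2$, part (1) comes from the Glimm--Effros dichotomy of \cite{HKL90}, and in general it can be read as a countable version of that dichotomy at every Borel level. The corresponding question at the level $\Sigma^1_1$ was raised in \cite{FFH12} and studied by Montalb\'an \cite{Mo16}; we do not address it here.

Section \ref{sec:background} collects the results we quote and turns hardness into a fixed point property. Section \ref{sec:cells} approximates the orbits by a transfinite sequence of Polish spaces, and Section \ref{sec:hard} proves Theorem \ref{thm:main}. In Section \ref{sec:further} we deduce the consequences for computable structures, show that the group action cannot be dropped and that (2c) cannot be extended to countable tuples, and treat uncountable tuples.

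\section{Background in Descriptive Set Theory}
\label{sec:background}

Standard facts about Borel classes, changes of topology, determinacy and reflection are taken from \cite{K95}, and those about group actions from \cite{BK96,G09}. We write $\N=\omega^\omega$, and $E_0$ for eventual equality on $2^\omega$. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on $2^\omega$. When a Polish group $G$ acts on $Y$ and $V\subseteq G$ is nonempty and open, the Vaught transforms of $A\subseteq Y$ are
\begin{align*}
A^{\Delta V}&=\{y: gy\in A\text{ for nonmeager many }g\in V\},\\
A^{*V}&=\{y: gy\in A\text{ for comeager many }g\in V\}.
\end{align*}
We omit $V$ when it is the whole group. Four theorems will be used repeatedly.

\begin{thm}[\cite{HKL90}]
\label{thm:HKL}
If a Borel equivalence relation on a Polish space is not smooth, then $E_0$ is continuously reducible to it.
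\end{thm}

\begin{thm}[\cite{BK96}]
\label{thm:BK}
Every Borel action of a Polish group is continuous in some Polish topology. Given countably many Borel sets $A$, this topology can be chosen so that all the sets $A^{\Delta V}$ are open.
\end{thm}

\begin{thm}[\cite{Lo80}]
\label{thm:Louveau}
Let $W$ and $Y$ be Polish spaces and $1\leq\xi<\omega_1$.
\begin{enumerate}
\item If $A,B\subseteq W\times Y$ are analytic, then the set of $w$ for which some $\Sg\xi$ set contains $A_w$ and misses $B_w$ is coanalytic.
\item If $A\subseteq W\times Y$ is Borel and every section $A_w$ is $\Sg\xi$, then $A$ becomes $\Sg\xi$ after the topology of $W$ is suitably refined.
\end{enumerate}
\end{thm}
Both parts are standard consequences of Louveau's theorem that two $\Sigma^1_1(z)$ sets which are separated by a $\Sg\xi$ set, with $\xi<\omega_1^z$, are separated by one with a $\Delta^1_1(z)$ code.

\begin{thm}[\cite{Mi56}]
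\label{thm:Michael}
Let $Z$ and $W$ be Polish, with $Z$ zero-dimensional. Suppose that $\Phi$ assigns a nonempty closed subset of $W$ to each $z\in Z$, and that $\{z:\Phi(z)\cap U\neq\emptyset\}$ is open for every open $U$. Then some continuous $s:Z\to W$ has $s(z)\in\Phi(z)$ for all $z$.
\end{thm}

\subsection{Names}

From here through Section \ref{sec:hard}, $G$ is a Polish group acting in a Borel way on a Polish space $(Y,\sigma)$, with orbit relation $F$ and orbits $[y]=Gy$. We want reductions which are continuous for $\sigma$, so we may refine $\sigma$ whenever we like. In particular, we assume that $\sigma$ refines some Polish topology in which the action is continuous. By Theorem \ref{thm:BK}, fix a second Polish topology $\tau$ in which the action is continuous and $A^{\Delta V}$ is open for every $\sigma$-open $A$.

Fix a continuous open surjection $p:\N\to(Y,\sigma)$, and call $\nu$ a \emph{name} for $p(\nu)$. For countable $I$, we also write $p$ for the induced map $\N^I\to Y^I$, and we let $G^I$ act on $Y^I$ coordinatewise. For Borel $N\subseteq\N^I$, put
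$$N^\flat=\{\bar y\in Y^I: N\text{ is nonmeager in the fiber }p^{-1}(\bar y)\}.$$

\begin{lemma}
\label{lemma:transforms}
If $A\subseteq Y^I$ is $\Sg\xi$ for $\sigma^I$ or for $\tau^I$, then each $A^{\Delta V}$ is $\Sg\xi$ for $\tau^I$. If $N\subseteq\N^I$ is $\Sg\xi$, then $N^\flat$ is $\Sg\xi$ for $\sigma^I$.
\end{lemma}
\begin{pf}
Both operations commute with countable unions. For open boxes we have $(\prod A_i)^{\Delta\prod V_i}=\prod A_i^{\Delta V_i}$, and for open $N$ we have $N^\flat=p(N)$. This settles $\xi=1$. The induction then follows from the identities
$$A^{\Delta V}=\bigcup_{V'\subseteq V}Y^I\setminus(Y^I\setminus A)^{\Delta V'},\qquad
N^\flat=\bigcup_O\, p(O)\setminus(O\setminus N)^\flat,$$
where $V'$ and $O$ range over nonempty basic open sets.
\end{pf}

Given $\bar y\in Y^I$, call $W\subseteq G^I\times\N^I$ \emph{small for $\bar y$} if, for comeager many $\bar g$, the section $W_{\bar g}$ is meager in $p^{-1}(\bar g\bar y)$. The small sets form a proper $\sigma$-ideal. It contains the complement of
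$$\Omega(\bar y)=\{(\bar g,\bar\nu):p(\bar\nu)=\bar g\bar y\},$$
and this set is closed, by our assumption on $\sigma$. By definition,
\begin{equation}
\label{eq:small}
V\times N\text{ is not small for }\bar y\iff\bar y\in(N^\flat)^{\Delta V}.
\end{equation}

\subsection{Patterns and fixed points}

\begin{defn}
A \emph{pattern} on a space $W$, with index set $I$, assigns to each $w\in W$ an equivalence relation $Q(w)$ on $I$. It is in the class $\Gamma$ if each set $\{w:i~Q(w)~j\}$ is. For $\bar y\in Y^I$ we write $F[\bar y]=\{(i,j):y_i~F~y_j\}$. A \emph{fixed point} of a pattern $Q$ on $\N^I$ is a tuple $\bar\nu$ with $Q(\bar\nu)=F[p(\bar\nu)]$.
\end{defn}

The next lemma is the usual Wadge game argument, applied to tuples.

\begin{lemma}
\label{lemma:game}
Let $\Gamma$ be $\Sg\xi$ or $\Pg\xi$, let $I$ be countable, and let $Y_0\subseteq Y$ be a Borel set on which $F$ is Borel. If every $\Gamma$ pattern on $\N^I$ has a fixed point $\bar\nu$ with $p(\bar\nu)\in Y_0^I$, then $F$ is $I$-arily $\Gamma$-hard.
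\end{lemma}
\begin{pf}
Let $E\in\Gamma$ be an equivalence relation on a nonempty zero-dimensional Polish space $X$. Regard $X^I$ as a closed subset of $\N$, with a continuous retraction $r:\N\to X^I$. Two players alternately choose natural numbers. The first produces $a\in\N$, and the second produces $\bar\nu\in\N^I\cong\N$. The second player wins if $p(\bar\nu)\in Y_0^I$ and $F[p(\bar\nu)]=E[r(a)]$. This game is Borel, hence determined.

A winning strategy for the first player would give a continuous map $w:\N^I\to\N$ such that the $\Gamma$ pattern $\bar\nu\mapsto E[r(w(\bar\nu))]$ has no fixed point over $Y_0$. So the second player has a winning strategy. Restricting it to $X^I$ and composing with $p$ gives the reduction.
\end{pf}

\section{Approximating the Orbits}
\label{sec:cells}

We now refine $\tau$ transfinitely, so that at stage $\beta$ the transforms of all $\Sg\beta$ sets have become open. The resulting spaces are not separable, but they break up into Polish pieces. The construction is a symmetric, metric relative of Hjorth's Scott analysis for Polish group actions \cite{H00}, of the approximations of Polishable subgroups in \cite{FaS06}, and of Solecki's filtrations \cite{S21}. For the infinite symmetric group it resembles the analysis in \cite{HKL98}.

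Fix a countable dense subgroup $G_0$ of $G$ and a compatible right-invariant metric on $G$. Let $B_r$ be the open ball of radius $r$ about the identity. Then $B_r^{-1}=B_r$ and $B_rB_s\subseteq B_{r+s}$.

\begin{defn}
We define metrics $d_\beta\leq 1$ on $Y$ for $1\leq\beta<\omega_1$, writing $\tau_\beta$ and $\cl_\beta$ for the associated topology and closure. Let $d_1$ be compatible with $\tau$. Given $d_\beta$, put
\begin{align*}
\rho_\beta(x,y)&=\inf\big(\{1\}\cup\{r:x\in\cl_\beta(B_ry)\}\big),\\
d_{\beta+1}(x,y)&=\max\{d_\beta(x,y),\ \rho_\beta(x,y),\ \rho_\beta(y,x)\}.
\end{align*}
At a limit $\lambda$, choose $\beta_n\nearrow\lambda$ and put $d_\lambda=\sup_n2^{-n}d_{\beta_n}$. Finally,
$$x~R_\beta~y\iff\cl_\beta(Gx)=\cl_\beta(Gy).$$
The classes of $R_\beta$, with the topology $\tau_\beta$, are the \emph{$\beta$-cells}.
\end{defn}

\begin{lemma}
\label{lemma:cells}
The following hold for every $\beta$.
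\begin{enumerate}
\item $d_\beta$ is a metric, the action is continuous for $\tau_\beta$, and $d_\beta$ and $R_\beta$ are Borel.
\item Each $\beta$-cell is an invariant Polish space in which every orbit is dense.
\item If $K$ is a $\beta$-cell, $I$ is countable, and $A\subseteq Y^I$ is $\Sg\beta$ for $\sigma^I$, then each $A^{\Delta V}\cap K^I$ is open in $K^I$.
\end{enumerate}
\end{lemma}
\begin{pf}
We use induction on $\beta$. The topologies increase and the relations $R_\beta$ decrease. At a limit $\lambda$, the earlier topologies together form a basis for $\tau_\lambda$, so $R_\lambda=\bigcap_{\beta<\lambda}R_\beta$. A $\lambda$-cell is then homeomorphic to the closed diagonal in a product of $\beta_n$-cells, and all three statements follow from the earlier ones. We treat the remaining stages.

(1) If $x\in\cl_\beta(B_ry)$ and $y\in\cl_\beta(B_sz)$, then $x\in\cl_\beta(B_{r+s}z)$, because $G$ acts by $\tau_\beta$-homeomorphisms. So $\rho_\beta$ satisfies the triangle inequality and $d_{\beta+1}$ is a metric. If $x\in\cl_\beta(B_ry)$, then $gx\in\cl_\beta(gB_rg^{-1}\cdot gy)$. Hence each $g$ is continuous for $\tau_{\beta+1}$. Moreover $\rho_\beta(hy,y)$ and $\rho_\beta(y,hy)$ are at most $r$ for all $h\in B_r$ and all $y$, which gives joint continuity. Since orbit maps are continuous, every closure in the definition can be computed using only elements of $G_0$. This proves Borelness.

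(2) If $\cl_\beta(Gx)$ is Polish, then so is the $\beta$-cell of $x$: it is the intersection of this closure with the open sets $GU$, where $U$ runs through a countable neighborhood base at $x$. This covers $\beta=1$.

For the successor step, let $K$ be the $\beta$-cell of $x$ and let $M=\cl_{\beta+1}(Gx)$. Points at $d_{\beta+1}$-distance less than $1$ are $R_\beta$-equivalent, so $M\subseteq K$. Enumerate the dense subset $G_0x$ of $M$ as $(x_n)$, and let $\widehat M$ be the completion of $(M,d_{\beta+1})$. The map $y\mapsto(y,y)$ embeds $M$ homeomorphically in $K\times\widehat M$. We claim that its image consists of the pairs $(y,m)$ such that, for all $n$ and all rational $r<1$ with $d_{\beta+1}(m,x_n)<r$,
$$d_\beta(y,x_n)\leq r,\qquad y\in\cl_\beta(B_rx_n),\qquad x_n\in\cl_\beta(B_ry).$$
Pairs in the image clearly satisfy this. Conversely, the condition implies that a sequence of points $x_n$ converging to $m$ also converges to $y$ in $d_{\beta+1}$, so that $y=m\in M$. The first two displayed requirements are closed in $y$ and the third is $G_\delta$. So the image is $G_\delta$, and $M$ is Polish.

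(3) The case $\beta=1$ is in Lemma \ref{lemma:transforms}. Let $L$ be a $(\beta+1)$-cell inside the $\beta$-cell $K$, let $A$ be $\Sg{\beta+1}$, and let $\bar y\in A^{\Delta V}\cap L^I$. Then $\bar y\in P^{*V'}$ for some $\Pg\beta$ set $P\subseteq A$ and some $V'\subseteq V$. Choose a nonempty open $V''$, a finite $J\subseteq I$ and $r\leq1$ such that $V''B\subseteq V'$, where $B=B_r^J\times G^{I\setminus J}$. Then $B\bar y\subseteq P^{*V''}$. By induction $P^{*V''}\cap K^I$ is closed in $K^I$. As orbits are dense in $K$, it therefore contains
$$\prod_{i\in J}\big(\cl_\beta(B_ry_i)\cap K\big)\times K^{I\setminus J}.$$
This set includes a neighborhood of $\bar y$ in $L^I$, and $P^{*V''}\subseteq A^{\Delta V}$.
\end{pf}

The definition of $d_{\beta+1}$ appears to add several quantifiers to that of $d_\beta$. After a change of topology it adds only one. The reason is that $G_0x$ is dense in the cell of $x$, so a Lipschitz function on that cell is determined by countably many numbers, each depending on $x$ alone.

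Call $\phi:R_\beta\to[0,1]$ a \emph{$\beta$-gauge} if it is Borel and $|\phi(x,y)-\phi(x,y')|\leq d_\beta(y,y')$ whenever $x,y,y'$ lie in one $\beta$-cell. Call a Polish topology $\theta\supseteq\tau$ \emph{$\beta$-good} if every element of $G_0$ acts continuously and, with respect to $\theta\times\theta$,
\begin{itemize}
\item $d_\beta$ is $\Sg\beta$-measurable on $R_\beta$, and
\item $R_\beta$ is $\Pg{\beta+1}$, and is $\Pg\beta$ if $\beta$ is a limit.
\end{itemize}
Here measurability refers to the relative topology of $R_\beta$. We do not ask that all of $G$ act continuously. Consequently a good topology can always be refined to a good one in which countably many given Borel functions are continuous.

\begin{lemma}
\label{lemma:good}
For every $\beta$ and every countable family of $\beta$-gauges, there is a $\beta$-good topology in which all of these gauges are $\Sg\beta$-measurable.
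\end{lemma}
\begin{pf}
For any $\beta$-gauge $\phi$ and any $(x,y)\in R_\beta$,
$$\phi(x,y)=\inf_{g\in G_0}\big(\phi(x,gx)+d_\beta(gx,y)\big)=\sup_{g\in G_0}\big(\phi(x,gx)-d_\beta(gx,y)\big).$$
Take a $\beta$-good topology in which the functions $x\mapsto\phi(x,gx)$ are continuous. The first formula shows that $\phi<r$ is a $\Sg\beta$ condition, and the second shows the same for $\phi>r$. So it suffices to produce good topologies, which we do by induction.

The topology $\tau$ is $1$-good, since $x~R_1~y$ iff $x$ and $y$ belong to the same sets $GU$ with $U$ basic open. At a limit $\lambda$, the topology generated by $\beta_n$-good topologies is $\lambda$-good.

For the successor step, take a $\beta$-good topology in which the gauges $\phi_s(x,y)=d_\beta(y,B_sx)$, for rational $s>0$, are $\Sg\beta$-measurable. For $0<r\leq1$ we have $\rho_\beta(y,x)<r$ iff $\phi_s(x,y)=0$ for some $s<r$. For $0\leq r<1$ we have $\rho_\beta(y,x)>r$ iff $\phi_s(x,y)>0$ for some $s>r$. So $d_{\beta+1}$ is $\Sg{\beta+1}$-measurable on $R_\beta$. Finally, $x~R_{\beta+1}~y$ iff $x~R_\beta~y$ and
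$$\forall n~\exists g,h\in G_0~\big[d_{\beta+1}(x,gy)<2^{-n}~\&~d_{\beta+1}(y,hx)<2^{-n}\big],$$
which is $\Pg{\beta+2}$.
\end{pf}

We can now locate the source of high potential complexity inside a single cell.

\begin{prop}
\label{prop:smooth}
Suppose that $F$ is Borel and that its restriction to each $\beta$-cell is smooth. Then $F$ is potentially $\Pg{\beta+1}$, and it is potentially $\Pg\beta$ if $\beta$ is a limit.
\end{prop}
\begin{pf}
Write $K(x)$ for the $\beta$-cell of $x$. On the set $R_\beta$, declare $(w,y)$ equivalent to $(w',y')$ if $w=w'$ and $y~F~y'$. This Borel equivalence relation is smooth. Otherwise Theorem \ref{thm:HKL} would reduce $E_0$ to it, and the first coordinate of the reduction would be constant on a comeager set. The restriction of $E_0$ to that set would then be smooth, which is impossible. So there is a Borel map $c:R_\beta\to2^\omega$ such that
$$c(w,y)=c(w,y')\iff y~F~y'\qquad\text{for }y,y'\in K(w).$$

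We remove the dependence on $w$ by taking $w$ generic in the cell. Let $C^m_x=\{w\in K(x):c(w,x)(m)=1\}$, which depends only on the orbit of $x$. For $y\in K(x)$, let $O(y,r)$ be the open $d_\beta$-ball of radius $r$ about $y$ in $K(x)$, and put
$$\phi_m(x,y)=\inf\big(\{1\}\cup\{r:C^m_x\text{ is nonmeager in }O(y,r)\}\big).$$

This function is $1$-Lipschitz in $y$. To see that it is Borel, consider the sets $C\subseteq Y^2$ with Borel sections for which, for every $r$, the condition ``$C_x$ is nonmeager in $O(y,r)$'' is Borel on $R_\beta$. They include the $\tau^2$-open sets, for which the condition says that $C_x\cap O(y,r)$ meets $G_0x$. They are closed under countable unions. They are also closed under complements: the complement of $C_x$ is nonmeager in $O(y,r)$ iff $C_x$ is meager in $O(gx,s)$ for some $g\in G_0$ and some rational $s>0$ with $d_\beta(gx,y)+s<r$. So they include all Borel sets, and $\phi_m$ is a gauge.

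By the Baire property, the zero set of $\phi_m(x,\cdot)$ differs from $C^m_x$ by a meager subset of $K(x)$. Suppose that $x~R_\beta~y$ and $\phi_m(x,\cdot)=\phi_m(y,\cdot)$ for all $m$. Then $c(w,x)=c(w,y)$ for comeager many $w\in K(x)$, so $x~F~y$. The converse is immediate. Hence
$$x~F~y\iff x~R_\beta~y~~\&~~\forall m~\forall g\in G_0~[\phi_m(x,gx)=\phi_m(y,gx)].$$
In the topology given by Lemma \ref{lemma:good}, the last condition is $\Pg\beta$ relative to $R_\beta$.
\end{pf}

When $F$ is not Borel, a cruder fact will be enough.

\begin{lemma}
\label{lemma:finite}
If, for some $\beta$, each $\beta$-cell contains only finitely many orbits, then $F$ is Borel.
\end{lemma}
\begin{pf}
Let $K$ be a $\gamma$-cell with $n$ orbits, where $1<n<\omega$. One of them, $A$, is nonmeager in $K$, and hence $G_\delta$ by Effros's theorem. Let $y\in K\setminus A$. Since $K\setminus A$ is a countable union of closed subsets of $K$, the Baire category theorem in $G$ gives $g$ and $r\leq1$ such that $\cl_\gamma(B_rgy)$ misses $A$. Thus $d_{\gamma+1}(a,gy)\geq r$ for all $a\in A$. So $A$ is a $(\gamma+1)$-cell by itself, and every $(\gamma+1)$-cell in $K$ has fewer than $n$ orbits. It follows that $F=R_{\beta+\omega}$.
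\end{pf}

\section{The Hardness Theorems}
\label{sec:hard}

In both parts of Theorem \ref{thm:main}, (c) clearly implies (b). To see that (b) implies (a), let $\Gamma$ be $\Sg\xi$ or $\Pg\xi$, and take $C\subseteq2^\omega$ in $\Gamma$ but not in the dual class. The equivalence relation on $2^\omega\times2$ which identifies $(z,0)$ with $(z,1)$ for $z\in C$ lies in $\Gamma$, and it has no binary reduction to a relation in the dual class. It remains to derive (c) from (a), for our arbitrary topology $\sigma$.

\subsection{$\Sg\xi$ equivalence relations}

The first lemma says that names for the orbits in a $\beta$-cell can be chosen so that given $\Sg\beta$ facts about them are seen at a finite stage.

\begin{lemma}
\label{lemma:select}
Let $K$ be a $\beta$-cell, $I$ a countable set, $Z$ a zero-dimensional Polish space, and $e:Z\to K^I$ a continuous map. Let $N_0,N_1,\ldots$ be $\Sg\beta$ subsets of $\N^I$. Then there is a map $s:Z\to\N^I$ such that every $s^{-1}(N_n)$ is open and $p(s(z)_i)~F~e(z)_i$ for all $z$ and $i$.
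\end{lemma}
\begin{pf}
By \cite[22.18]{K95}, there is a finer Polish topology on $\N^I$ in which each $N_n$ is open and all of whose open sets are $\Sg\beta$ in the original one. Give $G^I\times\N^I$ the corresponding product topology. The meaning of ``small'' is unchanged.

For $\bar y\in K^I$, let $\Phi(\bar y)$ be the complement of the union of all open sets which are small for $\bar y$. That union is small, by second countability. So $\Phi(\bar y)$ is a nonempty closed subset of $\Omega(\bar y)$, and it meets an open set exactly when that set is not small. By (\ref{eq:small}), it meets an open box $V\times N$ iff $\bar y\in(N^\flat)^{\Delta V}$. By Lemmas \ref{lemma:transforms} and \ref{lemma:cells}(3), this is an open condition on $\bar y\in K^I$. Theorem \ref{thm:Michael} now gives a continuous selection for $\Phi\circ e$, and we let $s$ be its second coordinate.
\end{pf}

This will bring every level down to the level $\Sg2$. There we use a familiar kind of copying construction for $E_0$ (compare \cite{CHM12,M20}), arranged so that it reads its own output.

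\begin{lemma}
\label{lemma:E0}
For every $\Sg2$ pattern $Q$ on $(2^\omega)^\omega$ with index set $\omega$, there is an $\bar a$ with $Q(\bar a)=E_0[\bar a]$.
\end{lemma}
\begin{pf}
Write $\{\bar a:i~Q(\bar a)~j\}=\bigcup_mP_{i,j,m}$ with each $P_{i,j,m}$ closed. For each $i\geq1$, order the pairs $(j,m)$ with $j<i$ in type $\omega$. Let $a_0$ be constantly $0$.

At stage $s$, the strings $a_l\res s$ are known. Let $U_s$ be the set of sequences which agree with them for all $l<s$. The \emph{candidate} for $i$ is the first pair $(j,m)$ such that $P_{i,j,m}$ meets $U_s$, if there is one. We define $a_i(s)$ by recursion on $i\geq 1$. If $i$ has the same candidate $(j,m)$ at stages $s-1$ and $s$, put $a_i(s)=a_j(s)$. Otherwise, if this second alternative is occurring for $i$ for the $t$-th time, put $a_i(s)=1-a_j(s)$, where $j<i$ is the residue of $t$ modulo $i$.

The sets $U_s$ form a decreasing neighborhood base at the resulting $\bar a$. If $i$ is $Q(\bar a)$-equivalent to a smaller index, its candidate settles on the first pair $(j,m)$ with $\bar a\in P_{i,j,m}$. Then $i~Q(\bar a)~j$ and $a_i~E_0~a_j$. If not, every pair is eventually discarded for good. The second alternative then occurs infinitely often, and $a_i$ is $E_0$-inequivalent to every $a_j$ with $j<i$. By induction on $i$, the two equivalence relations agree on $\{0,\ldots,i\}$.
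\end{pf}

\begin{thm}
\label{thm:sigma}
If $\xi\geq2$ and $F$ is not potentially $\Pg\xi$, then $F$ is countably $\Sg\xi$-hard.
\end{thm}
\begin{pf}
Suppose first that $F$ is Borel. If $\xi$ is a successor, let $\xi=\beta+1$, and if it is a limit, let $\beta=\xi$. By Proposition \ref{prop:smooth}, $F$ is not smooth on some $\beta$-cell $K$. By Theorem \ref{thm:HKL}, there is a continuous reduction $e_0:2^\omega\to K$ of $E_0$ to $F$.

Let $Q$ be a $\Sg{\beta+1}$ pattern on $\N^\omega$. Write each set $\{\bar\nu:i~Q(\bar\nu)~j\}$ as a countable union of $\Pg\beta$ sets. Apply Lemma \ref{lemma:select} to the complements of these sets and to $e(\bar a)=(e_0(a_i))_{i\in\omega}$. The resulting $s$ makes $Q\circ s$ a $\Sg2$ pattern on $(2^\omega)^\omega$. Lemma \ref{lemma:E0} gives $\bar a$ with
$$Q(s(\bar a))=E_0[\bar a]=F[e(\bar a)]=F[p(s(\bar a))].$$
So $Q$ has a fixed point, and Lemma \ref{lemma:game} applies with $Y_0=Y$.

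Now suppose that $F$ is not Borel. By Lemma \ref{lemma:finite}, some $(\xi+1)$-cell $K$ contains distinct orbits $A_0,A_1,\ldots$. Orbits are Borel, so $F$ is Borel on their union $Y_0$. Let $q:\N\to K$ be a continuous open surjection. Then each $q^{-1}(A_n)$ is dense. Given a $\Sg\xi$ pattern $Q$ on $\N^\omega$, apply Lemma \ref{lemma:select} to $e=q^\omega$ to get $s$ for which the pattern $Q'=Q\circ s$ is clopen.

We choose points $z_i\in\N$ and a decreasing sequence of basic open boxes in $\N^\omega$. At step $i$, the current box contains a sequence beginning with $z_0,\ldots,z_{i-1}$. Shrink the box around that sequence until it decides, for each $j\leq i$, whether $j~Q'~i$. Let $j$ be least with a positive answer, and choose $z_i$ in the $i$-th side of the box with $q(z_i)\in A_j$. The final sequence $\bar z$ lies in every box, so $Q'(\bar z)=F[e(\bar z)]$. Thus $s(\bar z)$ is a fixed point of $Q$ over $Y_0$, and Lemma \ref{lemma:game} again applies.
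\end{pf}

\subsection{$\Pg\xi$ equivalence relations}

For $\Pg\xi$ patterns the task is reversed. We begin with all coordinates in one orbit, and must be able to split them apart without disturbing the $\Sg\xi$ facts seen so far.

Let $\xi\geq 2$ and suppose that $F$ is not potentially $\Sg\xi$. If $F$ is not potentially $\Pg{\xi+1}$ either, then it is countably $\Sg{\xi+1}$-hard by Theorem \ref{thm:sigma}, which is more than we need. So we may refine $\sigma$, and choose $\tau$ afterwards, to arrange that $F$ is $\Pg{\xi+1}$ for $\sigma$. We keep these assumptions for the rest of the subsection.

Give the set of orbits the topology whose basic open sets are the invariant subsets of $Y$ which are $\Sg\xi$ for $\tau$. Let $D_0$ be the whole orbit space, and let $D_{m+1}$ be the set of non-isolated points of $D_m$. We identify each $D_m$ with an invariant subset of $Y$.

\begin{lemma}
\label{lemma:T0}
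The orbit space is $T_0$. Consequently, an open set which meets $D_{m+k}$ contains at least $k+1$ orbits from $D_m$.
\end{lemma}
\begin{pf}
Distinct orbits $A$ and $B$ are disjoint $\Pg{\xi+1}$ sets for $\sigma$, so some $\Dg{\xi+1}$ set $C$ separates them. By the Hausdorff--Kuratowski theorem \cite[22.27]{K95}, there is a countable increasing sequence $(S_\eta)_{\eta\leq\zeta}$ of $\Sg\xi$ sets, with $S_\zeta=Y$, such that membership of $y$ in $C$ is determined by the least $\eta$ with $y\in S_\eta$.

For an orbit $O$, let $\eta(O)$ be least with $O\subseteq S_\eta^\Delta$. Some point of $O$ then lies in $S_{\eta(O)}$ and in no earlier set. Hence $\eta(A)\neq\eta(B)$. For the smaller of these two ordinals $\eta$, the open set $S_\eta^\Delta$ contains exactly one of $A$ and $B$.

Every nonempty finite $T_0$ space has an isolated point. So a $T_0$ space with at most $k$ points has empty $k$-th derivative, which gives the second statement.
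\end{pf}

\begin{lemma}
\label{lemma:rank}
$D_m\neq\emptyset$ for every $m\in\omega$.
\end{lemma}
\begin{pf}
All Borel classes in this proof refer to $\tau$. Say that $x$ is \emph{separated from} $A\subseteq Y$ if some $\Sg\xi$ set contains $[x]$ and misses $A\setminus[x]$. If $A$ is invariant, the separating set can be made invariant by taking its transform. So $D_{m+1}$ consists of the points of $D_m$ which are not separated from $D_m$. Since $F$ is Borel, Theorem \ref{thm:Louveau}(1) shows that separation from an analytic set is a coanalytic condition, uniformly in $x$ and in the set. In particular each $D_m$ is analytic.

Suppose that $D_M=\emptyset$. By downward induction we find invariant Borel sets $C_m\supseteq D_m$, with $C_M=\emptyset$, such that every point of $C_m\setminus C_{m+1}$ is separated from $C_m$. Given $C_{m+1}$, consider the following property of a set $A$:
\begin{center}
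every point of $A\setminus C_{m+1}$ is separated from $A$.
\end{center}
It is $\boldsymbol{\Pi}^1_1$ on $\boldsymbol{\Sigma}^1_1$, and it holds of $D_m$. By the first reflection theorem \cite[35.10]{K95}, it holds of some Borel $A\supseteq D_m$. Put $C_m=A^*$, which still contains $D_m$. If $x\in C_m\setminus C_{m+1}$, then some point of $[x]$ lies in $A\setminus C_{m+1}$, so some $\Sg\xi$ set $S\supseteq[x]$ misses $A\setminus[x]$. Every orbit in $S^\Delta\cap A^*$ meets $S\cap A$. Therefore $S^\Delta\cap C_m=[x]$, as required.

Since $C_0=Y$, every orbit is a relatively $\Sg\xi$ subset of some $C_m$. Refine the topology to make the sets $C_m$ open. Then every orbit is $\Sg\xi$, and Theorem \ref{thm:Louveau}(2) shows that $F$ is potentially $\Sg\xi$. This contradicts our assumption.
\end{pf}

\begin{thm}
\label{thm:pi}
If $\xi\geq2$ and $F$ is not potentially $\Sg\xi$, then $F$ is finitarily $\Pg\xi$-hard.
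\end{thm}
\begin{pf}
Fix $k\geq1$ and a $\Pg\xi$ pattern $Q$ on $\N^k$. By Lemma \ref{lemma:game}, it suffices to find a fixed point. For each equivalence relation $\pi$ on $k$, put
$$N_\pi=\{\bar\nu:Q(\bar\nu)\subseteq\pi\},\qquad S_\pi=(N_\pi^\flat)^\Delta.$$
The set $N_\pi$ is $\Sg\xi$, so $S_\pi$ is a $G^k$-invariant subset of $Y^k$ which is $\Sg\xi$ for $\tau^k$. We maintain a triple $(\pi,\bar y,m)$ such that
$$F[\bar y]=\pi,\qquad\bar y\in S_\pi,\qquad y_i\in D_m\text{ for all }i<k.$$
At the start $\pi$ has a single class, so that $S_\pi=Y^k$. We take $m=k^2$ and $\bar y=(y,\ldots,y)$, with $y\in D_m$ given by Lemma \ref{lemma:rank}.

If $Q(\bar\nu)=\pi$ for some $(\bar g,\bar\nu)\in\Omega(\bar y)$, then $\bar\nu$ is a fixed point and we stop. Otherwise, on $\Omega(\bar y)$, the set $G^k\times N_\pi$ is covered by the sets $G^k\times N_{\pi'}$ with $\pi'\subsetneq\pi$. By (\ref{eq:small}) it is not small for $\bar y$, so neither is one of those. Thus $\bar y\in S_{\pi'}$ for some $\pi'\subsetneq\pi$.

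We now treat the classes $c$ of $\pi'$ one at a time. The entries $y_i$ with $i\in c$ have not yet been changed, and they lie in a single orbit from $D_m$. Let $U$ be the set of $z$ such that replacing all of these entries by $z$ leaves the tuple in $S_{\pi'}$. Then $U$ is an invariant $\Sg\xi$ set containing that orbit. By Lemma \ref{lemma:T0}, it contains at least $k+1$ orbits from $D_{m-k}$. Choose $z$ in one of them which does not occur in the current tuple, and make the replacement.

When every class has been treated, the new tuple $\bar y'$ lies in $S_{\pi'}$, has $F[\bar y']=\pi'$, and has all its entries in $D_{m-k}$. We continue with $(\pi',\bar y',m-k)$. The number of classes can increase at most $k-1$ times, so the index $m$ stays positive and the process stops at a fixed point.
\end{pf}

This completes the proof of Theorem \ref{thm:main}.

\section{Further Results}
\label{sec:further}

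\subsection{Completeness and computable structures}

Theorem \ref{thm:main} replaces individual constructions by a test which, for most familiar relations, has already been carried out in the Borel theory.

\begin{cor}
\label{cor:degree}
Let $\Gamma$ be $\Sg\xi$ or $\Pg\xi$, with $\xi\geq2$. Consider the orbit equivalence relations on zero-dimensional Polish spaces which belong to $\Gamma$ and are not potentially in the dual class. Each of them is complete for $\Gamma$ under finitary reducibility, so any two are finitarily bireducible. For $\Gamma=\Sg\xi$, the same holds under countable reducibility.
\end{cor}

For instance, consider $E_3=E_0^\omega$, equality modulo sets of density zero, and equality of ranges of injective sequences of reals. These are $\Pg3$ orbit relations, and none is potentially $\Sg3$ (see \cite{HKL98,G09}). So all three are finitarily $\Pg3$-complete. Miller and Ng obtained the analogous facts for c.e.\ sets by direct constructions.

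In the effective setting, countable reductions become ordinary computable reductions between relations on $\omega$.

\begin{cor}
\label{cor:cone}
Let $\varphi$ be a sentence of $L_{\omega_1\omega}$, let $\cong_\varphi$ be isomorphism on its models with domain $\omega$, and let $2\leq n<\omega$. There is an oracle $C$ such that the following hold for all $Z\geq_TC$.
\begin{enumerate}
\item If $\cong_\varphi$ is not potentially $\Pg n$, then every $\Sigma^0_n(Z)$ equivalence relation on $\omega$ is computably reducible to isomorphism on indices of $Z$-computable models of $\varphi$.
\item If $\cong_\varphi$ is not potentially $\Sg n$, then every $\Pi^0_n(Z)$ equivalence relation on $\omega$ is finitarily reducible to that isomorphism problem, in the computable sense of \cite{MN16}.
\end{enumerate}
\end{cor}
\begin{pf}
Give the models of $\varphi$ a Polish topology refining the usual one.

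(1) Let $S_e^Z$ be the equivalence relation generated by the $e$-th $\Sigma^0_n(Z)$ subset of $\omega^2$. On $2^\omega\times\omega\times\omega$, relate $(Z,e,i)$ to $(Z,e,j)$ when $i~S_e^Z~j$, and relate nothing else. This equivalence relation is $\Sg n$, so it has a countable reduction to $\cong_\varphi$, computable from some oracle $C$. For $Z\geq_TC$, apply the reduction to $((Z,e,i))_{i\in\omega}$. We get uniformly $Z$-computable models $\mathcal A_i$ with $\mathcal A_i\cong\mathcal A_j$ iff $i~S^Z_e~j$. An index for $\mathcal A_i$ can be computed from $i$ without any oracle, by the $s$-$m$-$n$ theorem.

(2) Let $P_e^Z$ be the $e$-th $\Pi^0_n(Z)$ subset of $\omega^2$. Use the points $(Z,e,\bar m,i)$ with $\bar m\in\omega^{<\omega}$ and $i<|\bar m|$. For fixed $(Z,e,\bar m)$, take the equivalence relation on the indices $i$ generated by the pairs with $(m_i,m_j)\in P_e^Z$. Only finitely many indices are involved, so the resulting relation is $\Pg n$. Choose $C$ to compute its $k$-ary reductions uniformly in $k$, and argue as in (1).
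\end{pf}

\subsection{Limits of the dichotomies}

Both of our negative results use a partial converse of Lemma \ref{lemma:game}. In this subsection $F$ may be any equivalence relation on a Polish space $Y$.

\begin{lemma}
\label{lemma:diag}
Let $\xi\geq3$ and let $I$ be countable. Suppose that a $\Dg\xi$ pattern $Q$ on $Y^I$ has $Q(\bar y)\neq F[\bar y]$ for all $\bar y$. Then $F$ is not $I$-arily $\Dg\xi$-hard.
\end{lemma}
\begin{pf}
The usual coding of continuous functions gives a $G_\delta$ set $D\subseteq\N^2$ and a continuous $u:D\to Y^I$ such that every continuous map $\N\to Y^I$ has the form $u(z,\cdot)$. Let $Q'(z)=Q(u(z,z))$ if $(z,z)\in D$, and let $Q'(z)$ be equality otherwise. On $\N\times I$, relate $(z,i)$ to $(z',j)$ when $z=z'$ and $i~Q'(z)~j$. This equivalence relation is $\Dg\xi$. If $f$ were an $I$-ary reduction of it to $F$, then $z\mapsto f(((z,i))_{i\in I})$ would equal $u(z_0,\cdot)$ for some $z_0$. The tuple $\bar y=u(z_0,z_0)$ would then satisfy $F[\bar y]=Q'(z_0)=Q(\bar y)$.
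\end{pf}

The next proposition is the boldface form of the diagonal argument in \cite{IMNN14}; see also the non-existence results in \cite{HJLMS}. Applied to $E_3$, it shows that ``finitarily'' cannot be replaced by ``countably'' in Theorem \ref{thm:main}(2).

\begin{prop}
If $\xi\geq3$ and $F$ is $\Pg\xi$, then $F$ is not countably $\Dg\xi$-hard.
\end{prop}
\begin{pf}
Write $Y^2\setminus F=\bigcup_nN_n$ with each $N_n\in\Dg\xi$. The relation $Q(\bar y)$ will have two classes, one containing $0$ and the other $1$. If $(y_0,y_1)\notin N_n$, put $n+2$ with $0$. Otherwise, take the least pair $(m,j)\in\omega\times2$ with $(y_j,y_{n+2})\in N_m$, which exists by transitivity, and put $n+2$ with $j$. This pattern is $\Dg\xi$. If $Q(\bar y)=F[\bar y]$, then $(y_0,y_1)$ lies in some $N_n$, and the index $n+2$ is misplaced. Now apply Lemma \ref{lemma:diag}.
\end{pf}

Without a group action, both dichotomies fail at every level $\xi\geq3$, and they fail at the same arity as in the example of Miller and Ng. The use of acyclic graphs to carry sets of high potential complexity follows \cite{Le13}.

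\begin{thm}
\label{thm:forest}
For every $\xi<\omega_1$ there is a Borel equivalence relation which is neither potentially $\Sg\xi$ nor potentially $\Pg\xi$, and yet is not $4$-arily $\Dg3$-hard.
\end{thm}
\begin{pf}
We build forests $H_n$ on the sets $T_n=2\times\omega^n$. Let $H_0$ join the two points of $T_0$. Given $H_n$, list all triples $(s,t,c)$ such that $s\in T_{n+1}$, the predecessor of $s$ is adjacent to $t$ in $H_n$, and $c\in\{0,1,*\}$. For each triple in turn, join $s$ to an immediate extension of $t$ which has not yet been used, and label this edge $c$. Each new edge has an endpoint which was previously isolated, so $H_{n+1}$ is a forest. Its edges project to edges of $H_n$.

On $Y=2\times\N$, join two points if their restrictions are adjacent at every level. The resulting closed graph $H$ is acyclic, since a cycle would project to a cycle at all large levels. The \emph{code} of an edge of $H$ is its sequence of labels with the $*$'s deleted. Fix a Borel set $A\subseteq2^\omega$ which is neither $\Sg\xi$ nor $\Pg\xi$, and let $F$ be generated by the edges whose code lies in $A$. Paths in $H$ are unique, so $F$ is Borel by the Lusin--Souslin theorem.

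Any finer Polish topology on $Y$ agrees with the given one on some $D=\bigcap_nO_n$ with each $O_n$ dense and open. An edge of any $H_m$ can be extended, using only the label $*$, so that either endpoint follows a prescribed extension. So we can move both endpoints into $O_n$, and then extend once more with the label $0$ or $1$. Repeating this for each $n$ gives a continuous map $z\mapsto(x_z,y_z)\in D^2$ such that $x_z$ and $y_z$ form an edge with code $z$. By acyclicity, $x_z~F~y_z$ iff $z\in A$. Hence $F$ is neither potentially $\Sg\xi$ nor potentially $\Pg\xi$.

Let $\delta(x,y)\leq\infty$ be the limit of the distances in $H_n$ between the restrictions of $x$ and $y$. These distances are nondecreasing in $n$, so each set $\{\delta\leq m\}$ is closed. For $\bar y\in Y^4$, let $Q(\bar y)$ be the first of the three partitions $\{i,j\},\{k,l\}$ of $4$ into pairs which maximizes $\delta(y_i,y_j)+\delta(y_k,y_l)$. This is a $\Dg3$ pattern.

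Suppose that $F[\bar y]$ is the partition $\{i,j\},\{k,l\}$. Then $H$ has disjoint paths from $y_i$ to $y_j$ and from $y_k$ to $y_l$, and at all large levels they project to disjoint paths of the same lengths. In a forest, this forces
$$\delta(y_i,y_k)+\delta(y_j,y_l)\geq\delta(y_i,y_j)+\delta(y_k,y_l)+2,$$
with the right side finite. So $Q(\bar y)\neq F[\bar y]$ for every $\bar y$, and Lemma \ref{lemma:diag} applies.
\end{pf}

\subsection{Uncountable tuples}

Miller and Ng also asked about $\kappa$-ary Borel reductions for uncountable $\kappa$ below the continuum. We take such a reduction to be a map as in Definition \ref{defn:ary} whose coordinates, rather than being continuous, are measurable for the product $\sigma$-algebra on $X^\kappa$. With this reading only $\kappa=\aleph_1$ can give anything new, whatever the size of the continuum. The proof is the classical free set argument.

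\begin{prop}
\label{prop:kappa}
Every Borel equivalence relation has an $\aleph_1$-ary Borel reduction to equality on $2^\omega$. For $\kappa\geq\aleph_2$ and arbitrary $E$ and $F$, there is a $\kappa$-ary Borel reduction from $E$ to $F$ i{f}f $E$ is Borel reducible to $F$.
\end{prop}
\begin{pf}
For the first statement, fix distinct reals $r_\beta$ for $\beta<\omega_1$. Let the $\alpha$-th output be $r_\beta$, where $\beta\leq\alpha$ is least with $x_\beta~E~x_\alpha$.

For the second, a Borel reduction can be applied coordinatewise. Conversely, let $f$ be a $\kappa$-ary Borel reduction. Each coordinate $f_\alpha$ depends only on a countable set $S_\alpha$ of inputs. Choose $\beta\in\omega_2$ outside $\omega_1\cup\bigcup_{\alpha<\omega_1}S_\alpha$, and then $\alpha\in\omega_1\setminus S_\beta$. Freeze all inputs except $x_\alpha$ and $x_\beta$. Now $f_\alpha=g(x_\alpha)$ and $f_\beta=h(x_\beta)$ for Borel maps $g$ and $h$, and $x~E~x'$ iff $g(x)~F~h(x')$. In particular $g(x')~F~h(x')$ for all $x'$, so $g$ is a reduction.
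\end{pf}

Together with Wang's theorem \cite{W26b}, this shows that no Borel equivalence relation admits $\aleph_2$-ary Borel reductions from all $\Sg2$ equivalence relations.

\section{Questions}
\label{sec:questions}

Theorem \ref{thm:main}(1) holds for countable tuples, and by Proposition \ref{prop:kappa} it fails for tuples of length $\aleph_2$. We do not know whether it holds for continuous $\aleph_1$-ary reductions. Our proof relies on a game with countably many coordinates, and gives no way to extend a reduction already built.

Corollary \ref{cor:degree} says nothing about two orbit relations which are both potentially $\Dg{\xi+1}$ but neither potentially $\Sg\xi$ nor potentially $\Pg\xi$. For isomorphism relations, the examples in \cite{HKL98} are differences of $\Pg\xi$ sets. Do these form a single finitary degree for each $\xi$, up to change of topology? A positive answer is the main step still needed to identify the finitary degrees of Borel isomorphism relations with the well-ordered hierarchy of their potential classes.

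Finally, the oracle in Corollary \ref{cor:cone} comes from a winning strategy in a Borel game. It would be useful to know which effectiveness assumptions on $\varphi$ allow it to be removed.

\end{document}
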